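# One cubic and a parity count: harmonic morphisms on ℝⁿ that do not arise from Kähler structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird and Wood proved that for every $n>4$ there is a full, submersive harmonic morphism $\mathbb R^n\to\mathbb C$ that comes from a Hermitian structure but from no Kähler structure, and whose fibres are not superminimal. We give a short elementary proof. One cubic formula covers all dimensions. Fullness, the non-Kähler property and non-superminimality all follow by computing two intersections of tangent spaces of a fibre, whose dimensions differ by one.

## 1. Introduction

### Definitions

Let $\langle\,,\rangle$ be the complex-bilinear Euclidean product. A smooth map $f:\mathbb R^n\supset\Omega\to\mathbb C$ is a *harmonic morphism* exactly when $\Delta f=0$ and $\langle df,df\rangle=0$ [F, I].

The $(1,0)$-forms of an almost complex structure $J$ are the forms $\alpha$ with $\alpha\circ J=i\alpha$. The structure is orthogonal exactly when all these forms are null, that is, $\langle\alpha,\alpha\rangle=0$. An orthogonal $J$ is *Hermitian* if it has holomorphic charts, and *Kähler* if it is constant. We use the following terms from [BW].

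- A map or foliation is *full* if it is not pulled back by the orthogonal projection onto a proper subspace.
- For $n$ even, a map *arises from a Kähler structure* if it is holomorphic for one. For $n$ odd, the same is required of its pull-back to an open subset of $\mathbb R^{n+1}$. A foliation arises from a Kähler structure if its leaves are the fibres of such a map.
- A submanifold is *superminimal* for $J$ if $J$ is constant along it and preserves its tangent spaces.

### The theorem

**Main Theorem** (Baird–Wood). *Let $m\ge3$.*

1. *There is a full harmonic morphism $\mathbb R^{2m}\to\mathbb C$ that is holomorphic for a Hermitian structure on $\mathbb R^{2m}$ but for no Kähler structure. Its fibres are not superminimal for any almost complex structure.*
2. *There is a map with the same properties, except that instead of being full it factors through a full harmonic morphism $\mathbb R^{2m-1}\to\mathbb C$.*
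3. *These maps can be chosen to be submersions, or not to be.*
4. *For every $n>4$, $\mathbb R^n$ carries a full harmonic morphism to $\mathbb C$ and a full conformal foliation by minimal submanifolds of codimension two, neither of which arises from a Kähler structure.*

This comprises Theorems 4.17 and 4.20 and Corollaries 4.19, 4.21 and 4.22 of [BW], with the refinements stated in its introduction. (The range "$m=1,2,\dots$" printed in Theorem 4.20 must be read as $m\ge3$.) There are no submersive examples for $n\le4$ [W].

### Previous proofs

Baird and Wood obtain their examples from twistor coordinates and a determinantal formula for the Laplacian of an implicit function. They check fullness and non-superminimality by further determinantal tests, eliminating variables along a fibre and comparing coefficients. Even and odd dimensions use different families, and the even one has degree $m+1$. The calculation is written out for $\mathbb R^6$, and its outcome is stated in the other cases.

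Ou [O] gave an explicit non-Kähler quartic on $\mathbb R^{16}$. The simplest test I know for the non-Kähler property is the one in Riedler [R, Theorem 3]: a map arises from a Kähler structure exactly when its gradients span an isotropic subspace. Riedler applies it to homogeneous cubics on $\mathbb R^7$ and $\mathbb R^8$. This test quickly settles the non-Kähler property of a given polynomial, but it does not address fullness or superminimality. Further local examples with superminimal fibres appear in [BW2].

### What is new

Write points of $\mathbb R^{2m}=\mathbb C^m$ as $(z,w,u,v)$, where $v\in\mathbb C^{m-3}$ is absent if $m=3$. For $c>0$ put

$$
\boxed{\ \varphi_c=w+u(\bar z+cz)-cu^2\bar w+\textstyle\sum_j v_j^2\ }
$$

**Theorem A.** *Let $m\ge 3$ and $c>0$, and let $F$ be any fibre of $\varphi_c$.*

- **(a)** *$\varphi_c$ is a submersive harmonic morphism. It is holomorphic for a Hermitian structure $J$ defined on all of $\mathbb R^{2m}$.*
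- **(b)** *The vectors tangent to $F$ at all of its points form the zero space if $c\neq1$, and the $\operatorname{Im}z$-axis if $c=1$.*
- **(c)** *No non-empty open piece of $F$ is a complex submanifold for a constant complex structure, orthogonal or not.*

The structure $J$, the case $m=3$, $c=1$ (up to an isometry), and the device of adding squares are taken from [BW, Examples 4.13 and 4.14]. To my knowledge, two things are new.

- **The parameter $c$.** It turns the odd-dimensional example into a full even-dimensional one, so a single calculation treats every $n>4$. The degree is always three. This is the least possible, since polynomial harmonic morphisms to $\mathbb C$ of degree at most two arise from Kähler structures [R, §3.1].
- **The parity argument.** It replaces the separate tests for fullness, superminimality and Kähler structures. It needs no elimination, and it applies to every open piece of every fibre.

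Section 2 is the entire proof of the Main Theorem. It uses no result of [BW]. For completeness, an appendix also proves the local companion theorem of [BW].

## 2. The proof

### Proof of Theorem A

**Step 1: a global chart.** Put
$$a=z-u\bar w,\qquad b=w+u\bar z .$$
Since $a+u\bar b=(1+|u|^2)z$ and $b-u\bar a=(1+|u|^2)w$, the map $(a,b,u,v)$ is a real-analytic diffeomorphism $\mathbb R^{2m}\to\mathbb C^m$. Let $J$ be the complex structure for which it is a holomorphic chart.

With $\zeta$ running over $z,w,u,v_j$, we have
$$\langle df,dg\rangle=2\sum_\zeta (f_\zeta g_{\bar\zeta}+f_{\bar\zeta}g_\zeta),\qquad \Delta f=4\sum_\zeta f_{\zeta\bar\zeta}.$$
Among all pairs of the functions $a,b,u,v_j$, equal or distinct, a variable meets its conjugate only in the pair $a,b$. For that pair, $\langle da,db\rangle=2(u-u)=0$. So all $(1,0)$-forms are null, and $J$ is Hermitian.

In this chart
$$\varphi_c=b+cua+\textstyle\sum v_j^2 .$$
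Thus $\varphi_c$ is a $J$-holomorphic submersion, and in particular $\langle d\varphi_c,d\varphi_c\rangle=0$. It is harmonic because no monomial in its defining formula contains both a variable and its conjugate. This proves (a).

The fibre $F$ is a graph $b=\text{const}-cua-\sum v_j^2$. So it is connected and real-analytic, and $(u,v)$ takes every value on it.

**Step 2: two intersections of tangent spaces.** For $S\subset F$ let
$$K(S)=\bigcap_{p\in S}T_pF\subset\mathbb R^{2m}.$$
We compute $K(F)$ and $K(E)$, where $E=F\cap\{cu^2=1\}$. For a real vector $X=(Z,W,U,V)\in\mathbb C^m=\mathbb R^{2m}$,
$$
d\varphi_c(X)=W-cu^2\bar W+u(\bar Z+cZ)+(\bar z+cz-2cu\bar w)\,U+2\textstyle\sum v_jV_j. \tag{1}
$$

Suppose that (1) vanishes on $E$. The translation $w\mapsto w+1$ changes $\varphi_c$ by $1-cu^2$, so it preserves $E$. It changes (1) by $-2cuU$. Hence $U=0$. What remains is
$$W-\bar W+u(\bar Z+cZ)+2\textstyle\sum v_jV_j=0$$
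for all $v$ and for both values $u=\pm c^{-1/2}$. This gives the inclusion $\subset$ in
$$
K(E)=\{U=0,\ V=0,\ \bar Z+cZ=0,\ W\in\mathbb R\}. \tag{2}
$$
For $X$ in the right-hand side, (1) equals $(1-cu^2)W$. This vanishes on $E$, which proves (2). It equals $W$ at the points of $F$ where $u=0$, so
$$
K(F)=\{U=0,\ V=0,\ \bar Z+cZ=0,\ W=0\}. \tag{3}
$$
Since $\bar Z+cZ=(c+1)\operatorname{Re}Z+i(c-1)\operatorname{Im}Z$, equation (3) is statement (b).

**Step 3: parity.** Suppose that a constant complex structure $I$ preserves $T_pF$ for all $p$ in a non-empty open piece of $F$. By analytic continuation it does so for all $p\in F$. Then $K(E)$ and $K(F)$ are $I$-invariant, so both have even dimension. But by (2) and (3) their dimensions differ by one. This proves (c). ∎

### Proof of the Main Theorem

By (c), no fibre of $\varphi_c$ is superminimal for any almost complex structure. Also by (c), $\varphi_c$ is not holomorphic for a Kähler structure on any non-empty open set, because the fibres of a holomorphic submersion are complex.

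If a map or foliation is not full, some non-zero constant vector is everywhere tangent to its fibres or leaves. So (b) shows that $\varphi_2$ and its foliation are full. With (a), this proves statement 1.

The map $\varphi_1$ does not depend on $\operatorname{Im}z$. It is the pull-back of the submersive harmonic morphism
$$
w+2ux-u^2\bar w+\textstyle\sum v_j^2,\qquad (x,w,u,v)\in\mathbb R\times\mathbb C^{m-1}=\mathbb R^{2m-1},
$$
where $x=\operatorname{Re}z$. By (b), this map and its foliation are full. This proves statement 2.

For statement 3, the maps above are submersions. The square $\varphi_c^2$ is critical along $\varphi_c=0$. It is $J$-holomorphic, and
$$\Delta(\varphi_c^2)=2\varphi_c\Delta\varphi_c+2\langle d\varphi_c,d\varphi_c\rangle=0 .$$
The components of its fibres are the fibres of $\varphi_c$, so the conclusions drawn from (b) and (c) hold for it too.

For statement 4, it only remains to recall the theorem of Baird and Eells [BE], used for the same purpose in [BW]: the fibres of a submersive harmonic morphism to a surface form a conformal foliation by minimal submanifolds. ∎

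## Appendix. The local companion theorem

Nothing above depends on this appendix. A Hermitian structure is *cosymplectic* if $\delta J=\sum_k(\partial_{e_k}J)e_k$ vanishes, where $(e_k)$ is an orthonormal basis. The following contains [BW, Theorem 4.15].

**Theorem B.** *For $m\ge3$ there are full submersive harmonic morphisms on domains of $\mathbb R^{2m}$ that are holomorphic for a Hermitian structure $J$ but for no Kähler structure. The following two choices can be made independently:*

- *the fibres are superminimal for $J$, or are superminimal for no Hermitian structure;*
- *$J$ is cosymplectic, or is not.*

*One such map is holomorphic for a family of Hermitian structures, with fibres superminimal for some members of the family but not for all.*

### Two tools

Write $q=(q_1,q_2,q_3)=(z,w,u)$. Dot and cross products are complex-bilinear. The gradient $f_q$, divergence and curl are formed with the operators $\partial/\partial q_k$. Given a smooth $\mu:\Omega\to\mathbb C^3$, put
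$$\theta=dq+\mu\times d\bar q .$$
The forms
$$\alpha\cdot\theta+\beta\cdot dv=\alpha\cdot dq+(\alpha\times\mu)\cdot d\bar q+\beta\cdot dv$$
make up an $m$-dimensional space of null forms. Such a space contains no non-zero real form, so it is the $(1,0)$-space of an orthogonal almost complex structure $J_\mu$. At each point $J_\mu$ determines $\mu$.

The first lemma is a vector form of [BW, Lemma 3.1 and Proposition 3.4].

**Lemma 1.** *Suppose that the components of $\mu$ are $J_\mu$-holomorphic. Then $J_\mu$ is Hermitian, and every $J_\mu$-holomorphic $f$ satisfies $\Delta f=-4f_q\cdot\operatorname{curl}\mu$. Moreover $J_\mu$ is cosymplectic exactly when $\operatorname{curl}\mu=0$.*

*Proof.* Fix a point $p$. The map $\big(q+\mu\times(\bar q-\bar q(p)),\,v\big)$ has differential $\big(\theta+d\mu\times(\bar q-\bar q(p)),\,dv\big)$. This is of type $(1,0)$ and equals $(\theta,dv)$ at $p$. So the map is a holomorphic chart near $p$.

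If $f$ is holomorphic, then $f_{\bar q}=f_q\times\mu$ and $f_{\bar v}=0$. Hence
$$\Delta f=4\operatorname{div}(f_q\times\mu)=-4f_q\cdot\operatorname{curl}\mu .$$
Taking the real divergence of $df\circ J_\mu=i\,df$ gives $df(\delta J_\mu)=i\Delta f$, since $J_\mu$ is skew and the Hessian is symmetric. Applying both formulas at $p$ to the components of the chart gives the last claim. ∎

The second lemma is a form of the gradient-span test of [BW, R].

**Lemma 2.** *Suppose that on a set $S$, $df$ is a nowhere-zero multiple of $\sum g_k\omega_k$, where the functions $g_k$ are linearly independent on $S$. Suppose that the forms $\omega_k$ are constant, annihilate no common non-zero real vector, and include a pair $d\zeta,d\bar\zeta$. Then $f$ is full, and no constant complex structure $I$ satisfies $df\circ I=i\,df$ on $S$.*

*Proof.* Compare coefficients of the $g_k$. If $df(X)=0$ on $S$, then $X=0$. If $df\circ I=i\,df$ on $S$, then $d\zeta\circ I=i\,d\zeta$ and $d\bar\zeta\circ I=i\,d\bar\zeta$. This is impossible because $I$ is real. ∎

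### Proof of Theorem B

**Not superminimal, cosymplectic.** Take $\varphi_2$. The structure of Section 2 is $J_\mu$ with $\mu=(0,0,u)$, and this has zero curl.

**Not superminimal, not cosymplectic.** On a small ball $B$ about $(z,w)=(1,0)$, the implicit function theorem gives a solution $\chi(z,w)$ of
$$w+\chi(\bar z+2z)-2\chi^2\bar w=0$$
with $\chi(z,0)=0$ and $D:=\bar z+2z-4\chi\bar w\neq0$. For $\mu=(0,0,\chi)$,
$$-D\,d\chi=dw+\chi(d\bar z+2dz)-2\chi^2d\bar w=\theta_2+2\chi\theta_1 .$$
So $\chi$ is a $J_\mu$-holomorphic submersion. Also $\operatorname{curl}\mu=(\chi_w,-\chi_z,0)$, which is non-zero because $\chi_w=-1/D$. By Lemma 1, $J_\mu$ is Hermitian and not cosymplectic, and
$$f=\chi+u+\textstyle\sum v_j^2$$
is a holomorphic, submersive harmonic morphism on $B\times\mathbb C^{m-2}$.

Each fibre $S$ is a graph over $B\times\mathbb C^{m-3}$, and
$$-D\,df=dw+\chi(d\bar z+2dz)-2\chi^2d\bar w-D\,du-2D\textstyle\sum v_j\,dv_j .$$
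The functions $1,\chi,\chi^2,D,Dv_j$ are linearly independent on $S$. Indeed, in a linear relation, varying $v$ removes the terms $Dv_j$. Restricting to $w=0$, where $\chi=0$ and $D$ is non-constant, removes $D$. The rest vanish because $\chi$ takes infinitely many values. By Lemma 2, $f$ is full and holomorphic for no Kähler structure.

Suppose that $S$ were complex for a constant orthogonal $I$. Then $I$ would rotate each normal plane through a right angle. Since $df$ is conformal on that plane, $df\circ I=\pm i\,df$, with one sign on the connected set $S$. Lemma 2, applied to $\pm I$, excludes this.

**Superminimal, cosymplectic or not.** We extend [BW, Example 4.10]. Let $\gamma(\lambda)=(\lambda,\lambda^2,\lambda^3)$ and
$$
\begin{aligned}
G&=\gamma'(\lambda)\cdot\big(q+\gamma(\lambda)\times\bar q\big)+\textstyle\sum v_j^2\\
&=q_1+2\lambda q_2+\lambda^2(3q_3-\bar q_3)+2\lambda^3\bar q_2-\lambda^4\bar q_1+\textstyle\sum v_j^2 .
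\end{aligned}
$$
At $\lambda=0$, $q=(0,1,0)$, $v=0$ we have $G=0$ and $G_\lambda=2$. Let $\lambda=\psi(q,v)$ be the local solution of $G=0$. From now on $\gamma$ and its derivatives are evaluated at $\psi$.

For any smooth function $s$, put $\mu=\gamma+s\gamma'$. Since $\gamma'\times\mu=\gamma'\times\gamma$,
$$
\begin{aligned}
-G_\lambda\,d\psi&=\gamma'\cdot\theta+2\textstyle\sum v_j\,dv_j\\
&=dq_1+2\psi\,dq_2+\psi^2(3dq_3-d\bar q_3)+2\psi^3d\bar q_2-\psi^4d\bar q_1+2\textstyle\sum v_j\,dv_j .
\end{aligned} \tag{4}
$$
Thus $\psi$ is $J_\mu$-holomorphic for every $s$. The $(1,0)$-forms $d\psi,dv_j$ are independent, so $(\psi,v)$ is a submersion. Hence $1,\psi,\dots,\psi^4,v_j$ are linearly independent. By Lemma 2, $\psi$ is full and holomorphic for no Kähler structure.

Take $s$ constant. Then $\mu$ is a holomorphic function of $\psi$. So $J_\mu$ is Hermitian and the fibres of $\psi$ are superminimal for it. By (4), $\psi_q=-\gamma'/G_\lambda$, and therefore
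$$\operatorname{curl}\mu=\psi_q\times(\gamma'+s\gamma'')=-s\,(\gamma'\times\gamma'')/G_\lambda .$$
The third component of $\gamma'\times\gamma''$ is $2$. So $J_\mu$ is cosymplectic exactly when $s=0$. Lemma 1 with $s=0$ also shows that $\psi$ is harmonic.

**The family.** The function $h=(\gamma'\times\bar q)_2=3\psi^2\bar q_1-\bar q_3$ vanishes at the base point. Shrink the domain so that $|h|<1$. For each constant $\tau$ with $|\tau|\le1$, put
$$s=\frac{\tau\,(q+\gamma\times\bar q)_2}{1-\tau h},\qquad\text{so that}\qquad s=\tau\,(q+\mu\times\bar q)_2 .$$
Differentiating the second equation gives
$$(1-\tau h)\,ds\equiv\tau\,\theta_2\pmod{d\psi}.$$
So $s$, and hence $\mu$, is $J_\mu$-holomorphic. By Lemma 1 we have a family of Hermitian structures, and $\psi$ is holomorphic for each of them.

For $\tau=0$ the fibres are superminimal. For $\tau\ne0$ the $(1,0)$-forms $ds$ and $d\psi$ are independent, because $d\psi$ has a non-zero $\theta_1$-component by (4). Then $s$, and with it $J_\mu$, varies along every fibre, so no fibre is superminimal for $J_\mu$. ∎

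## References

[BE] P. Baird and J. Eells, *A conservation law for harmonic maps*, Geometry Symposium Utrecht 1980, Lecture Notes in Math. 894, Springer, 1981, 1–25.

[BW] P. Baird and J. C. Wood, *Hermitian structures and harmonic morphisms in higher dimensional Euclidean spaces*, arXiv:dg-ga/9410005. Statement numbers refer to this version.

[BW2] P. Baird and J. C. Wood, *Weierstrass representations for harmonic morphisms on Euclidean spaces and spheres*, arXiv:dg-ga/9512010.

[F] B. Fuglede, *Harmonic morphisms between Riemannian manifolds*, Ann. Inst. Fourier 28 (1978), 107–144.

[I] T. Ishihara, *A mapping of Riemannian manifolds which preserves harmonic functions*, J. Math. Kyoto Univ. 19 (1979), 215–229.

[O] Y.-L. Ou, *Complete lifts of harmonic maps and morphisms between Euclidean spaces*, arXiv:dg-ga/9511003.

[R] O. Riedler, *Polynomial harmonic morphisms and eigenfamilies on spheres*, arXiv:2310.19565.

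[W] J. C. Wood, *Harmonic morphisms and Hermitian structures on Einstein 4-manifolds*, Internat. J. Math. 3 (1992), 415–439.
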